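# Heralded entanglement of multiplexed quantum memories down to the classical limit of the photon-pair cross-correlation

Claude

*Autonomous unpublished manuscript*

## Abstract

On-demand readout of a solid-state quantum memory adds background photons, which can destroy the entanglement of a heralded network link. The noise of a node is measured by its signal–idler cross-correlation $g^{(2)}_{si}$. Hänni *et al.*, who entangled two multiplexed spin-wave memories, estimated that their link requires $g^{(2)}_{si}\geq16$. The best earlier analysis of the heralded state, which assumes perfect interference, requires $g^{(2)}_{si}>3$ at high loss. In this theoretical work we lower the requirement to $g^{(2)}_{si}>2$, for any nonzero visibility and efficiencies, and show that this value is optimal. We first find the exact separability boundary of the usual single-click state. We then pass it using a filter based on displaced three-photon subtraction, which increases every nonclassical cross-correlation. Alternating the filter with interference of temporal modes makes the cross-correlation arbitrarily large. The protocol needs only passive optics, laser light, inefficient click detectors and one click at the central station. It improves noise tolerance at a very large cost in rate, and no experiment is reported.

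## I. Introduction

A quantum network relies on entanglement between distant memories, announced by a classical signal [1]. In the architecture of Duan, Lukin, Cirac and Zoller, that signal is a single photon detected midway between the nodes [2]. Combining photon-pair sources with multimode memories allows many attempts per communication time [3].

Such links have been realized with cold atoms [4] and rare-earth doped crystals [5]. Hänni *et al.* [6] combined telecom heralding with on-demand spin-wave storage of 15 temporal modes. Later experiments violated a Bell inequality over 14.5 km [7], reached an entanglement rate of 546 Hz over 20 km of fiber [8], and stored more than 8000 modes [9].

The control pulses needed for on-demand retrieval generate noise, which lowers the cross-correlation $g\equiv g^{(2)}_{si}$. Ref. [6] measured $g=13\pm2$ and $22\pm2$ at its two nodes. It estimated that a mean value of 16 is needed for a concurrence positive by two standard deviations, and this requirement limits both storage time and pump power. Yet the photon pairs remain nonclassical down to $g=2$.

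Earlier theory closes part of this gap. Improving on Ref. [10], Filippov and Ziman [11] showed that an ideal delocalized photon stays entangled up to a noise level corresponding to $g=3$ at high loss. With unrestricted operations, every entangled two-mode Gaussian state can be distilled [12]. Fiurášek [13] gave an optical purification protocol, built on Gaussification [14], which requires photon addition or ancillary single photons. Photon subtraction is much simpler, but the schemes studied so far have limited power against noise. Single-photon subtraction worsens the noise parameter identified by Lund and Ralph [13,15] and raises the purity by less than 20% [16]. Displaced two-photon subtraction cannot undo loss [17].

In this work, we show that photon subtraction and multiplexing are nevertheless sufficient to close the whole gap. The noisy pairs are the only nonclassical resource, and there is no threshold on any efficiency. We also prove that the usual heralding scheme cannot reach this limit, however its output is processed.

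## II. Link Model

### A. Photon-pair sources and quantum memories

Each node produces independent, identical pairs of temporal modes: a signal $\hat a$, taken after retrieval from the memory, and an idler $\hat c$. The source emits two-mode squeezed vacuum with $n$ pairs per mode on average. The signal has overall efficiency $\eta$ and acquires $\nu$ thermal photons. The idler has efficiency $\eta_i$. The resulting state is Gaussian, with zero mean and nonzero second moments

$$
N_s=\langle \hat a^\dagger\hat a\rangle=\eta n+\nu,\qquad N_i=\langle\hat c^\dagger\hat c\rangle=\eta_i n,\qquad \langle\hat a\hat c\rangle=\sqrt{\eta\eta_i n(n+1)} .
$$

We write $a,\bar a,c,\bar c$ for the mode operators and their adjoints, each divided by the square root of the mean photon number. Brackets around these symbols denote normally ordered averages. Thus

$$
\langle|a|^2\rangle=\langle|c|^2\rangle=1,\qquad \langle ac\rangle=\gamma,\qquad g=\langle|a|^2|c|^2\rangle . \tag{1}
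$$

We use the same definitions for non-Gaussian states, choosing the phase of $c$ so that $\gamma\ge0$. Normalized moments are unaffected by loss. For the Gaussian state,

$$
g=1+\gamma^2,\qquad \gamma^2=\frac{n+1}{n+\mu},\qquad \mu=\frac{\nu}{\eta}. \tag{2}
$$

In the notation of Ref. [6], $\mu=\mu_1/\eta_H\approx0.05$. At every pump power, $g>2$ is equivalent to $\mu<1$, the condition for the signal channel not to be entanglement breaking [18].

### B. Entanglement generation scheme

Idlers of equal intensity from nodes A and B meet on a balanced beam splitter. Phase noise and mode mismatch limit their interference visibility to $V$. When the idlers are weak, a click weights all averages by

$$
\Pi=\tfrac12\left[|c_A|^2+|c_B|^2+V(\bar c_Ac_B+c_A\bar c_B)\right] \tag{3}
$$

(see Appendix A). Dark counts are neglected throughout.

Every node state in this paper is invariant under $(a,c)\to(\omega a,\bar\omega c)$, with $\omega=e^{2\pi i/3}$. Its first moments, $\langle\bar ac\rangle$ and $\langle|a|^2c\rangle$ therefore vanish. Writing $b$ for the signal of node B, the heralded moments are

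$$
\langle|a|^2\rangle_h=\frac{1+g_A}{2},\quad
\langle|b|^2\rangle_h=\frac{1+g_B}{2},\quad
\langle|a|^2|b|^2\rangle_h=\frac{g_A+g_B}{2},\quad
\langle\bar ab\rangle_h=\frac{V\gamma_A\gamma_B}{2}. \tag{4}
$$

Entanglement is usually verified through the concurrence $\mathcal C=\max(0,2|d|-2\sqrt{p_{00}p_{11}})$ [4,6]. Here $p_{jk}$ are the photon-number probabilities of the two signals, and $d$ is the coherence between $|10\rangle$ and $|01\rangle$. After sufficient attenuation, $\mathcal C>0$ whenever

$$
R\equiv\frac{\langle|a|^2|b|^2\rangle_h}{|\langle\bar ab\rangle_h|^2}=\frac{2(g_A+g_B)}{V^2\gamma_A^2\gamma_B^2}<1, \tag{5}
$$

which is the Hillery–Zubairy criterion [19].

## III. Noise Limit of Single-Click Heralding

For identical Gaussian nodes, Eq. (5) becomes

$$
g>1+\frac{2\left(1+\sqrt{1+V^2}\right)}{V^2}. \tag{6}
$$

This gives $g>10.8$ at the visibility $V=0.67$ of Ref. [6], and $g>5.83$ at $V=1$. The test ignores higher photon numbers, so we first determine how much a better analysis of the same state could gain.

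**Theorem 1.** *For identical Gaussian nodes and weak idlers, the state heralded by one click is entangled if and only if*

$$
g>1+\frac{2(1+N_s)}{1+2N_s-\sqrt{1-V^2}} . \tag{7}
$$

The proof is in Appendix B. At $V=1$, the "if" direction reproduces the condition of Filippov and Ziman [11]. Theorem 1 adds the dependence on visibility and an explicit separable decomposition for all smaller $g$.

In Ref. [6], $N_s$ is below $10^{-4}$. For $N_s\to0$, the boundary lies at $g=8.76$ for $V=0.67$ and at $g=3$ for $V=1$. Separability is preserved by tensor products, mixing and local operations. Below the $V=1$ boundary, pairing heralds from different modes as in Refs. [7,8] therefore cannot give entanglement, and neither can subsequent purification. The measurement on the idlers has to change.

## IV. Cross-Correlation Amplification Using Three-Photon Subtraction

We split the idler into four equal parts and keep one. Each of the other three is mixed with a coherent beam and sent to a click detector. The beams are chosen so that the detected amplitudes are proportional to $1+\omega^j\delta^{1/3}c$, with $j=0,1,2$ and $\delta\ge0$. The product of these amplitudes is $1+\delta c^3$. Building polynomials from displaced subtractions in this way is a known technique [17,20].

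The retrieved signal is treated in the same way, with the opposite sign. A click on all six detectors then weights the averages of the two remaining modes by

$$
w=|1+\delta c^3|^2\,|1-\delta a^3|^2 . \tag{8}
$$

Because of the opposite signs, the amplitude for detecting three pairs interferes destructively with the amplitude for detecting only laser photons. The filter preserves the symmetry of Section II B.

Let $x=6\delta^2$, $S=\langle w|a|^2\rangle=\langle w|c|^2\rangle$ and $C=\langle w\,ac\rangle$, for a Gaussian input. The filtered state has correlation $\gamma'=C/S$. Appendix C gives the exact identity

$$
\frac{\gamma'}{\gamma}-1=\frac{3x(\gamma^2-1)}{S}\left[\gamma-1-4x(\gamma^4+3\gamma^2+1)\right]. \tag{9}
$$

For every $\gamma>1$, a sufficiently weak filter thus increases the correlation. We choose

$$
x=\frac{\gamma-1}{8(\gamma^4+3\gamma^2+1)} \tag{10}
$$

and denote the resulting $\gamma'$ by $\Phi(\gamma)$. Then

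$$
\Phi(\gamma)\geq\gamma+\Delta(\gamma),\qquad \Delta(\gamma)=\frac{3(\gamma-1)^3}{40\gamma^2}. \tag{11}
$$

One filter per node can already change the outcome of the concurrence test. For $g=10$ and $V=0.67$, the unfiltered link has $R\approx1.10$ and fails Eq. (5). With $x=1/400$, it has $R\approx0.965$ and passes (see Appendix C).

## V. Entanglement at the Classical Limit with Temporal Multiplexing

The filtered state is not Gaussian, so Eq. (11) cannot be applied to it again directly. Multiplexing solves this problem. We filter $M$ temporal modes and combine them in passive interferometers, keeping

$$
\hat a=\frac1{\sqrt M}\sum_{j=1}^M\hat a_j,\qquad \hat c=\frac1{\sqrt M}\sum_{j=1}^M\hat c_j \tag{12}
$$

and discarding the other outputs. This step preserves $\gamma'$. By the quantum central limit theorem, it also brings the state close to a Gaussian one [21].

We call filtering followed by Eq. (12) one round, and nest $K$ rounds as in Ref. [13]. Each node then uses $M^K$ stored modes. Appendix D controls the errors due to finite $M$ and proves the following statement.

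**Proposition.** *Let a Gaussian node have $\gamma_0>1$, and fix a target $\Gamma>1$. For suitable finite $K$ and $M$, the output of $K$ rounds satisfies*

$$
\gamma>\Gamma,\qquad \gamma^2\le g\le\gamma^2+2 . \tag{13}
$$

*At fixed $\Gamma$, one can take $K=O[(\gamma_0-1)^{-2}]$ and $M=O[(\gamma_0-1)^{-6}]$ as $\gamma_0\to1$.*

The link is operated as follows, with all settings fixed in advance.

1. Each node stores its signal modes and passes its idlers through the idler half of the network.
2. Each node sends its one remaining idler mode to the central station. The herald consists of one click there and a click on every local idler detector.
3. On demand, each node reads its memory and passes the signals through the signal half of the network. If every signal filter detector clicks, one output mode is kept.

**Theorem 2.** *Consider two Gaussian nodes with nonzero efficiencies and $V>0$.*

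*(i) If $g_A>2$ and $g_B>2$, steps 1 and 2 herald an entangled state of finitely many signal modes. After step 3 and sufficient attenuation, $\mathcal C>0$. The two-photon suppression parameter $h_c^{(2)}=p_{11}/(p_{10}p_{01})$ can be made arbitrarily small, and the fringe visibility arbitrarily close to $V$. The heralding probability is asymptotically linear in the transmission $t$ from each node to the station as $t\to0$.*

*(ii) If $g_A\le2$ or $g_B\le2$, no operation on the idlers of any number of modes heralds entanglement between the signals.*

*Proof.* (i) Operations on signals and idlers commute, so their order does not affect the final conditional state. Apply the Proposition at each node with $\Gamma\ge4/V$, and equalize the output intensities by attenuation. Equations (4), (5) and (13) give

$$
R\le\frac1{V^2}\left(\frac4{\Gamma^2}+\frac8{\Gamma^4}\right)\le\frac{12}{V^2\Gamma^2}\le\frac34 .
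$$

In terms of the output parameters, the low-count value of $h_c^{(2)}$ is

$$
\frac{2(g_A+g_B)}{(1+g_A)(1+g_B)}\le\frac4{\Gamma^2}.
$$

The visibility is $V\gamma_A\gamma_B/\sqrt{(1+g_A)(1+g_B)}$, which tends to $V$ as $\Gamma$ grows.

By Appendix A, click detectors reproduce these values to any accuracy, with nonzero probability and the stated dependence on $t$. The output is therefore entangled. Step 3 is local and cannot turn a separable state into an entangled one, even with postselection. Hence the state heralded in step 2 is already entangled.

(ii) Suppose $\gamma_A\le1$. The matrix $\begin{pmatrix}1&\gamma_A\\ \gamma_A&1\end{pmatrix}$ is then the covariance of classical complex Gaussian variables $(a,\bar c_A)$. The state of node A is thus a mixture of products of coherent states. Its signals are separable from all other modes, and they remain so after any operation on those modes. ∎

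Table I compares the thresholds.

| Scheme | $V=0.67$ | $V=1$ |
|---|---|---|
| Estimate of Ref. [6], with a margin of two standard deviations | 16 | – |
| Single click, concurrence test without margin, Eq. (6) | 10.8 | 5.83 |
| Single click, witness of Ref. [11] | – | 3 |
| Single click, any processing (Theorem 1) | 8.76 | 3 |
| **Filtered multiplexed link (Theorem 2, optimal)** | **2** | **2** |

*Table I. Cross-correlation required for entanglement between identical nodes with $N_s\ll1$.*

## VI. Discussion and Outlook

We have shown that two multiplexed memories can be entangled with linear optics exactly when each is nonclassically correlated with its own idler. The tolerated ratio of accidental to true coincidences, $1/(g-1)$, is 15 times that of the estimate in Ref. [6]. It is 7.8 times the exact single-click limit at the same visibility, and twice the limit of Ref. [11]. By Eq. (2), pump power no longer restricts the existence of entanglement, and storage can be extended until the signal channel breaks entanglement.

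The result is consistent with the known limits of photon subtraction. A symmetric entangled state of our family is a two-mode squeezed vacuum of parameter $r$ after transmission $\tau$, and it has $\gamma=\coth r$. Our filter lowers the effective $r$ and does not undo loss, in agreement with Ref. [17]. This suffices to drive the Lund–Ralph parameter $(1-\tau)\tanh r\le1/\gamma$ to zero, a task for which Ref. [13] used Fock-state filters. To our knowledge, this had not been achieved by subtraction alone.

The improvement concerns noise tolerance only, and the protocol does not compete with the rates of Refs. [6–8]. Even one filter per node requires six additional signal clicks, which is out of reach at the overall signal efficiency of about $10^{-3}$ in Ref. [6]. Near threshold, our bound on the number of modes is $\exp\{O[(g-2)^{-2}\,|\ln(g-2)|]\}$, far beyond present capacities.

We have also assumed ideal local interference, with coherent beams phase-locked to the pump. The reference and difference-frequency beams used for locking in Ref. [6] have the required phase relation. Since our inequalities are strict, sufficiently small dark-count probabilities are tolerated, but we have not quantified this margin.

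Two questions remain open: whether the limit $g=2$ can be approached with polynomial resources, and whether it can be reached with a single stored mode.

## VII. Appendix

### A. Moments conditioned on clicks

Consider a passive network whose auxiliary inputs are vacuum or coherent states. In a normally ordered average, each auxiliary operator can be replaced by its amplitude. The output symbols are therefore affine functions of the input symbols.

Let $\rho$ be the state at the output of the whole network, before any detection. All its moments are finite. A click detector of efficiency $\kappa$ is described by $E_\kappa=1-(1-\kappa)^{\hat n}$, and $\kappa$ can be lowered with an attenuator. We have $0\le E_\kappa/\kappa\le\hat n$, and $E_\kappa/\kappa\to\hat n$ on each Fock state as $\kappa\to0$. For any polynomial $\hat G$ in the undetected modes, dominated convergence gives

$$
\operatorname{Tr}\Big[\rho\,\hat G\prod_j\frac{E_{\kappa_j}}{\kappa_j}\Big]\longrightarrow\operatorname{Tr}\Big[\rho\,\hat G\prod_j\hat n_j\Big]\qquad\text{as }\max_j\kappa_j\to0 .
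$$

The factors act on distinct modes. Each click therefore multiplies the normally ordered weight by the squared modulus of the detected amplitude. This proves Eq. (8), and Eq. (3) follows after averaging over the relative phase or including the mode overlap.

Any strict inequality between finitely many limiting conditional moments consequently holds whenever all $\kappa_j$ are below some $\kappa_0>0$. Fix the local efficiencies in this range. The fiber transmission enters only through the efficiency of the central detector. The heralding probability divided by $t$ thus tends to a positive constant as $t\to0$.

Finally, attenuate both output signals by a factor $\kappa$. Then

$$
p_{00}=1-O(\kappa),\qquad |d|=\kappa|\langle\hat a^\dagger\hat b\rangle|+O(\kappa^2),\qquad p_{11}=\kappa^2\langle\hat n_a\hat n_b\rangle+O(\kappa^3),
$$

and $p_{10}=\kappa\langle\hat n_a\rangle+O(\kappa^2)$, with the same form for $p_{01}$. Hence $R<1$ implies $\mathcal C>0$ for small $\kappa$.

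### B. Separability of the single-click state

Let $G$ be a polynomial in the signal symbols. Contracting the idlers in Eq. (3) by Wick's theorem gives

$$
\langle\Pi G\rangle=\langle G\rangle+\frac{\gamma^2}{2}\Big\langle\big[\partial_a\partial_{\bar a}+\partial_b\partial_{\bar b}+V(\partial_{\bar a}\partial_b+\partial_a\partial_{\bar b})\big]G\Big\rangle .
$$

The averages on the right are integrals against $e^{-|a|^2-|b|^2}/\pi^2$. Integration by parts shows that the heralded state $\rho_h$ has the Glauber–Sudarshan function

$$
P(a,b)=\frac{e^{-|a|^2-|b|^2}}{\pi^2}\Big\{1-\gamma^2+\frac{\gamma^2}{2}\big[|a|^2+|b|^2+V(\bar ab+a\bar b)\big]\Big\},
$$

with respect to the coherent states $|\sqrt{N_s}\,a,\sqrt{N_s}\,b\rangle$. The moments determine the state because their generating function is entire.

Put $s=N_s/(1+N_s)$ and $\alpha=\sqrt{1+N_s}\,a$. Then

$$
e^{-|a|^2}\,|\sqrt{N_s}\,a\rangle\langle\sqrt{N_s}\,a|=s^{\hat n/2}|\alpha\rangle\langle\alpha|s^{\hat n/2}.
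$$

We now use $\int\alpha^j\bar\alpha^k|\alpha\rangle\langle\alpha|\,d^2\alpha/\pi=\hat a^j\hat a^{\dagger k}$. With $W=\sqrt{1-V^2}$ and $\Lambda=s^{(\hat n_a+\hat n_b)/2}$, we obtain

$$
\rho_h\propto\Lambda\Big[h_0+\frac{\gamma^2}{2(1+N_s)}\,Y\Big]\Lambda ,
$$

where

$$
h_0=1-\gamma^2\,\frac{1+2N_s-W}{2(1+N_s)},\qquad
Y=\hat n_a+\hat n_b+1-W+V(\hat a^\dagger\hat b+\hat a\hat b^\dagger).
$$

Equation (7) is the condition $h_0<0$. Define $u=\sqrt{(1+W)/2}$ and $v=\sqrt{(1-W)/2}$, so that $2uv=V$.

*Case $h_0\ge0$.* We have

$$
\int\frac{d^2\beta}{\pi}\,(u\hat a+v\beta)^\dagger(u\hat a+v\beta)\otimes|\beta\rangle\langle\beta|
=u^2\hat n_a+v^2(\hat n_b+1)+uv(\hat a^\dagger\hat b+\hat a\hat b^\dagger).
$$

Adding the same expression with the modes exchanged gives $Y$. Since $\Lambda$ is a product operator, $\rho_h$ is a positive combination of positive product operators, with finite total trace. It is therefore separable.

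*Case $h_0<0$.* Partial transposition leaves $\Lambda$ unchanged and replaces $\hat a^\dagger\hat b+\hat a\hat b^\dagger$ by $\hat a^\dagger\hat b^\dagger+\hat a\hat b$. For $|\phi_\lambda\rangle=\sqrt{1-\lambda^2}\sum_m(-\lambda)^m|m,m\rangle$,

$$
\langle\phi_\lambda|Y^{T_B}|\phi_\lambda\rangle=\frac{1+\lambda^2-2V\lambda}{1-\lambda^2}-W=\frac{2(u\lambda-v)^2}{1-\lambda^2}.
$$

This tends to zero as $\lambda$ increases to $v/u$, including when $v/u=1$. Some truncation $|\phi\rangle$ of some $|\phi_\lambda\rangle$ to finitely many photons therefore gives the transposed bracket a negative expectation. The normalizable vector $\Lambda^{-1}|\phi\rangle$ does the same for $\rho_h^{T_B}$, so $\rho_h$ is entangled. ∎

### C. Moments after the filter

The nonzero contractions are $\langle\bar aa\rangle=\langle\bar cc\rangle=1$ and $\langle ac\rangle=\langle\bar a\bar c\rangle=\gamma$. Counting the pairings that contain $i$ contractions of $\bar a$ with $\bar c$ gives

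$$
m_{jkl}\equiv\langle|a|^{2j}|c|^{2k}(ac)^l\rangle=\sum_{i=0}^{\min(j,k)}\frac{(j+l)!\,j!\,(k+l)!\,k!}{i!\,(i+l)!\,(j-i)!\,(k-i)!}\,\gamma^{2i+l}.
$$

The Gaussian state is invariant under $(a,c)\to(e^{i\theta}a,e^{-i\theta}c)$. For the moments needed here, $w$ can therefore be replaced by its invariant part,

$$
1+\frac x6\left(|a|^6+|c|^6-a^3c^3-\bar a^3\bar c^3\right)+\frac{x^2}{36}|a|^6|c|^6 .
$$

With $Z=\langle w\rangle$ and $T=\langle w|a|^2|c|^2\rangle$, we find

$$
\begin{aligned}
Z&=1+\tfrac x6(2m_{300}-2m_{003})+\tfrac{x^2}{36}m_{330}\\
&=1+2x(1-\gamma^3)+x^2(1+9\gamma^2+9\gamma^4+\gamma^6),\\[4pt]
S&=1+\tfrac x6(m_{400}+m_{130}-2m_{103})+\tfrac{x^2}{36}m_{430}\\
&=1+x(5+3\gamma^2-8\gamma^3)+4x^2(1+12\gamma^2+18\gamma^4+4\gamma^6),\\[4pt]
C&=\gamma+\tfrac x6(2m_{301}-m_{004}-m_{112})+\tfrac{x^2}{36}m_{331}\\
&=\gamma\left[1+x(8-3\gamma-5\gamma^3)+4x^2(4+18\gamma^2+12\gamma^4+\gamma^6)\right],\\[4pt]
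T&=m_{110}+\tfrac x6(2m_{410}-2m_{113})+\tfrac{x^2}{36}m_{440}\\
&=1+\gamma^2+8x(1+4\gamma^2-4\gamma^3-\gamma^5)+16x^2(1+16\gamma^2+36\gamma^4+16\gamma^6+\gamma^8).
\end{aligned}
$$

After normalization, the filtered state has $\gamma'=C/S$ and $g'=ZT/S^2$. Subtraction gives

$$
\frac C\gamma-S=3x(\gamma-1)(\gamma^2-1)-12x^2(\gamma^2-1)(\gamma^4+3\gamma^2+1),
$$

which is Eq. (9).

Now take $\gamma\ge1$ and $x$ from Eq. (10). Since $8x\gamma^3<1$, we have $Z>3/4$ and $S>0$. We also have

$$
8\gamma^3-3\gamma^2-5=(\gamma-1)(8\gamma^2+5\gamma+5),
$$

$$
1+12\gamma^2+18\gamma^4+4\gamma^6\le(4\gamma^2+6)(\gamma^4+3\gamma^2+1).
$$

It follows that

$$
S-1\le x(\gamma-1)\left[(2\gamma^2+3)-(8\gamma^2+5\gamma+5)\right]\le0 .
$$

Equation (9) then gives

$$
\Phi(\gamma)-\gamma=\frac{3\gamma(\gamma+1)(\gamma-1)^3}{16(\gamma^4+3\gamma^2+1)\,S}\ge\frac{3(\gamma-1)^3}{40\gamma^2}.
$$

The last step uses $5\gamma^3(\gamma+1)\ge2(\gamma^4+3\gamma^2+1)$, which holds because $3\gamma^4+5\gamma^3\ge8\gamma^2\ge6\gamma^2+2$. This proves Eq. (11).

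For the example of Section IV, $\gamma=3$ and $x=1/400$ give exactly $Z=0.879625$, $S=0.652075$, $C=2.120025$ and $T=5.8486$. At $V=0.67$, Eq. (5) becomes $R=4ZTS^2/(V^2C^4)\approx0.965$.

### D. Iteration with finitely many modes

For a state with the symmetry of Section II B, define the moment series

$$
\chi(\zeta)=\langle e^{\zeta_1a+\zeta_2c+\zeta_3\bar a+\zeta_4\bar c}\rangle .
$$

The symmetry removes all moments of order one and two except those in Eq. (1) and their conjugates. Hence $\chi=1+q_\gamma$ up to terms of order at least three, where

$$
q_\gamma=\zeta_1\zeta_3+\zeta_2\zeta_4+\gamma(\zeta_1\zeta_2+\zeta_3\zeta_4).
$$

The Gaussian state has $\chi=e^{q_\gamma}$. Let $D_r$ be the polydisc $|\zeta_j|<r$. We call a state $(\gamma,\varepsilon)$-close if it has correlation $\gamma$, its series converges on $D_2$, and $|\chi-e^{q_\gamma}|\le\varepsilon$ there.

**Lemma.** *There are positive constants $\varepsilon_0\le1$, $L$ and $M_0$, depending only on $\Gamma$, with the following property. Let $1\le\gamma\le\Gamma$, $\varepsilon\le\varepsilon_0$ and $M\ge M_0$. One round with Eq. (10) maps a $(\gamma,\varepsilon)$-close state to a $(\tilde\gamma,L/\sqrt M)$-close state, with $|\tilde\gamma-\Phi(\gamma)|\le L\varepsilon$.*

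*Proof.* All implied constants depend only on $\Gamma$. Before normalization, the filter maps $\chi$ to $w(\partial)\chi$, where $w(\partial)$ is a differential operator of order at most 12 with bounded coefficients. By Cauchy's estimates,

$$
w(\partial)\chi=w(\partial)e^{q_\gamma}+O(\varepsilon)
$$

uniformly on $D_1$, and the same holds for the second derivatives at the origin.

The averages $\langle w\rangle$, $\langle w|a|^2\rangle$, $\langle w|c|^2\rangle$ and $\langle w\,ac\rangle$ are thus within $O(\varepsilon)$ of $Z$, $S$, $S$ and $C$, respectively. By Appendix C, $Z$ and $S$ are continuous and positive on $[1,\Gamma]$, so they are bounded away from zero. For small enough $\varepsilon_0$, it follows that $\tilde\gamma=\Phi(\gamma)+O(\varepsilon)$. The factors that renormalize the state and its symbols also lie between fixed positive constants.

The normalized series $\chi_1$ of the filtered state is therefore uniformly bounded on a fixed polydisc $D_r$. The symmetry is preserved, so $\chi_1=1+q_{\tilde\gamma}+O(|\zeta|^3)$ on $D_{r/2}$.

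The $M$ filtered copies are independent, so Eq. (12) produces the series $\chi_1(\zeta/\sqrt M)^M$. For $M_0$ large enough,

$$
M\ln\chi_1(\zeta/\sqrt M)=q_{\tilde\gamma}(\zeta)+O(M^{-1/2})
$$

uniformly on $D_2$. Exponentiating proves the Lemma. ∎

*Proof of the Proposition.* If $\gamma_0>\Gamma$, take $K=0$. Otherwise choose $M\ge M_0$ such that

$$
\frac{L}{\sqrt M}\le\varepsilon_0,\qquad \frac{L^2}{\sqrt M}\le\frac{\Delta(\gamma_0)}2 .
$$

A value $M=O[(\gamma_0-1)^{-6}]$ suffices.

The initial state is $(\gamma_0,0)$-close, and $\Delta$ increases on $[1,\infty)$. By induction, as long as $\gamma_k\le\Gamma$, the next state is $(\gamma_{k+1},L/\sqrt M)$-close with

$$
\gamma_{k+1}\ge\gamma_k+\Delta(\gamma_k)-\tfrac12\Delta(\gamma_0)\ge\gamma_k+\frac{3(\gamma_k-1)^3}{80\Gamma^2}.
$$

Starting from $\gamma_k-1=y$, at most $1+80\Gamma^2/(3y^2)$ rounds are needed either to double $y$ or to pass $\Gamma$. Summing over successive doublings shows that $\gamma_K>\Gamma$ for some $K=O[(\gamma_0-1)^{-2}]$.

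Finally, $g$ is the coefficient of $\zeta_1\zeta_2\zeta_3\zeta_4$ in $\chi$. Cauchy's estimate gives $|g-1-\gamma_K^2|\le\varepsilon_0/16$, which implies Eq. (13). ∎
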